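# A trace proof of the Bader–Onn multiplicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bader and Onn decomposed the permutation representation of the automorphism group of a module on a Grassmannian of submodules. They proved that the multiplicities of its constituents in other Grassmannians count isomorphism classes of embeddings. We give a short proof of this theorem in its full generality, over $\mathbb Q$ and including the categorical version. Every intertwining operator acts triangularly on the indicator functions of the conditions "$f$ contains $x$", and each multiplicity is the trace of a triangular idempotent. The cellular structure theorems, on which the original proof rests, become corollaries.

## 1. Introduction

### The theorem

Let $F$ be a module over a ring $R$ or, more generally, an object of a category whose subobjects form a lattice. Put $G=\operatorname{Aut}(F)$. The *type* $\tau(x)$ of an object $x$ is its isomorphism class. We write $\lambda\le\nu$ if an object of type $\lambda$ embeds in one of type $\nu$, and
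$$m(\lambda,\nu)=|\{\lambda\hookrightarrow\nu\}|$$
for the number of isomorphism classes of such embeddings. Equivalently, for $y$ of type $\nu$, this is the number of $\operatorname{Aut}(y)$-orbits on the subobjects of $y$ of type $\lambda$.

Let $X_\nu$ be the set of subobjects of $F$ of type $\nu$, and let $\mathcal F_\nu$ be the representation of $G$ on the functions $X_\nu\to\mathbb Q$. Fix the type $\phi$ of some subobject of $F$, and put
$$\Lambda=\{\lambda:\lambda\le\phi\},\qquad L=\bigcup_{\lambda\in\Lambda}X_\lambda,\qquad X=X_\phi .$$
We assume that $L$ is finite. Finiteness is tacit in [1, §§2–3] and explicit in [1, §5].

The hypothesis of [1, Definitions 2.1 and 2.2] is that $(\tau(F),\phi)$ is a *symmetric couple*. This means the following.

* **(H1)** If $E$ and $E'$ both have type $\tau(F)$, or both have type $\phi$, then every isomorphism from a subobject of $E$ to a subobject of $E'$ extends to an isomorphism $E\to E'$.
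* **(H2)** For $f\in X$ and $\lambda\in\Lambda$ there is $f'\in X$ with $\tau(f\wedge f')=\lambda$.
* **(H3)** For $f\in X$ and $y\in L$, the join $f\vee y$ is the pushout of $f$ and $y$ over $f\wedge y$.

The square in (H3) is called "cartesian" in [1], and Remark 2.3 there explains that the pushout is meant. For modules, (H3) always holds.

**Theorem A** (Bader–Onn [1, Theorems 3 and 7]). *Assume (H1)–(H3). There are pairwise non-isomorphic irreducible representations $\mathcal U_\lambda$ of $G$, indexed by $\lambda\le\phi$, such that:*

1. *$\mathcal F_\phi=\bigoplus_{\lambda\le\phi}\mathcal U_\lambda$.*
2. *For all $\lambda,\nu\le\phi$, the multiplicity of $\mathcal U_\lambda$ in $\mathcal F_\nu$ is $m(\lambda,\nu)$.*

*In particular, $\mathcal U_\lambda$ occurs once in $\mathcal F_\lambda$, and occurs in $\mathcal F_\nu$ only if $\lambda\le\nu$.*

### Earlier work

The cases of sets and vector spaces are classical; see Delsarte [4] and Dunkl [6]. Hill [7] obtained the ideal structure of the Hecke algebra $\operatorname{End}_G(\mathcal F_\phi)$ over a discrete valuation ring.

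The only proof of Theorem A in full generality that I know is the original one. It constructs two bases of the Hecke algebra and of each module $\operatorname{Hom}_G(\mathcal F_\nu,\mathcal F_\phi)$, and relates them through incidence algebras. It then uses Gelfand's trick, six composition rules for intertwiners (Lemma 3.6), three further lemmas (3.7–3.9) and several inductions over $\Lambda$. These give two cellular structure theorems (Theorems 4 and 5), from which Theorem A is deduced.

Later work has other aims. The sequel [2] reproves multiplicity-freeness over discrete valuation rings and quotes the cellular structure. Crisp, Meir and Onn [3] place the decomposition within a general theory built on monoidal categories and invariant theory. Lavi [8, §3] treats *free* submodules over finite chain rings by counting orbits. In that case all multiplicities are $0$ or $1$, and the question of inequivalent embeddings does not arise.

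### What is new

Sections 2 and 3 contain a complete proof of Theorem A. Beyond linear algebra, it uses only Maschke's theorem and Frobenius reciprocity. It needs no composition rules, no Gelfand trick, no induction over types and no cellular structure theorem.

The simplification comes from one observation. The module $\operatorname{Hom}_G(\mathcal F_\nu,\mathcal F_\phi)$ has a filtration with layers of dimension $m(\lambda,\nu)$, and the main work in [1] is to identify the action of the Hecke algebra on these layers. We split each basis vector into functions $u_x$ attached to single subobjects $x$, and examine each $u_x$ under the stabilizer of $x$ itself. The top layer is then one-dimensional. So the Hecke algebra acts on it by a scalar, and this scalar cannot depend on how $x$ is embedded in anything else.

Two ingredients are borrowed. Lemma 1 is the orbit argument of [1, §3.4.1 and Lemma 3.4], reproved here. The functions $u_x$ and the filtrations they span are familiar for ranked posets, from Delsarte [5] and Stanton [10]. See also [9, Lemma 4.14] for the triangular action of an adjacency operator.

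The proof also gives a version for semilattices (Theorem B) and an equivariant form of the multiplicity formula (Corollary 3).

## 2. The geometric input

Write $G_y=\{g\in G: gy=y\}$.

**Lemma 1.** *Assume (H1)–(H3), and let $y\in L$.*

* **(a)** *Every $x\le y$ equals $f\wedge y$ for some $f\in X$.*
* **(b)** *If $f,f'\in X$ and $f\wedge y=f'\wedge y$, then $f'=gf$ for some $g\in G_y$.*

*Proof.* (a) Some member of $X$ contains a copy of $y$. By (H1), an element of $G$ carries this copy to $y$, so $y\le f_0$ for some $f_0\in X$. By (H2) there are $f_1\in X$ and an isomorphism $f_1\wedge f_0\to x$. By (H1) this extends to an automorphism of $f_0$, and then to some $g\in G$. Now $f=gf_1$ satisfies $f\wedge f_0=x$, and hence $f\wedge y=x$.

(b) By (H1), the identity of $f\wedge y=f'\wedge y$ extends to an isomorphism $f\to f'$. By (H3), this glues with the identity of $y$ to give an isomorphism $f\vee y\to f'\vee y$. By (H1), the latter extends to an element of $G$. ∎

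## 3. The proof

We prove a statement whose hypotheses are just the conclusions of Lemma 1.

**Theorem B.** *Let a group $G$ act by automorphisms on a finite meet-semilattice $L$, with orbits $X_\lambda$ $(\lambda\in\Lambda)$. Say that the elements of $X_\lambda$ have type $\lambda$. Let $X$ be an orbit such that* (a) *and* (b) *hold for every $y\in L$. Then*
$$\mathbb Q^X=\bigoplus_{\lambda\in\Lambda}\mathcal U_\lambda ,$$
*where the $\mathcal U_\lambda$ are absolutely irreducible and pairwise non-isomorphic. For $y\in X_\nu$, the multiplicity of $\mathcal U_\lambda$ in $\mathbb Q^{X_\nu}$ is the number of $G_y$-orbits on $\{x\in X_\lambda: x\le y\}$.*

*Proof.* Replacing $G$ by its image in the symmetric group of $L$, we may assume that $G$ is finite. Distinct elements of the same type are incomparable, since $x<gx$ would give an infinite chain.

Put $V=\mathbb Q^X$ and $\mathcal H=\operatorname{End}_G(V)$. For $x\in L$, let
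$$u_x\in V\quad\text{be the indicator function of}\quad\{f\in X: x\le f\}.$$
Then $gu_x=u_{gx}$. For $f\in X$, the function $u_f$ is the delta function at $f$.

**Step 1: a basis of the invariants.** Fix $y\in L$. Let $V_y\subseteq V$ be the space of functions of $f$ that depend only on $f\wedge y$. By (a), $V_y$ is identified with the space of all functions on $\{z:z\le y\}$. For $x\le y$, the function $u_x$ corresponds to the indicator function of $\{z: x\le z\le y\}$. These indicator functions are unitriangular with respect to the delta functions. Hence $(u_x)_{x\le y}$ is a basis of $V_y$.

By (b), $V^{G_y}\subseteq V_y$. Since $G_y$ permutes our basis of $V_y$, the space $V^{G_y}$ has as a basis the orbit sums
$$u_O=\sum_{x\in O}u_x ,\qquad O\text{ a }G_y\text{-orbit on }\{x:x\le y\}.$$

By (a), every element of $L$ lies below a member of $X$, so every type occurs below a given $f\in X$. Frobenius reciprocity therefore gives
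$$\dim\mathcal H=\dim V^{G_f}\ge|\Lambda|. \tag{1}$$

**Step 2: intertwiners are triangular.** Let $T\in\mathcal H$ and $x\in L$. The group $G_x$ fixes $u_x$, so it fixes $Tu_x$. Thus $Tu_x\in V_x$, and there is a unique scalar $\theta$ with $Tu_x-\theta u_x\in\operatorname{span}\{u_z:z<x\}$. Applying elements of $G$ to this relation shows that $\theta$ depends only on $T$ and the type of $x$. We write
$$Tu_x\in\theta_{\tau(x)}(T)\,u_x+\operatorname{span}\{u_z:z<x\}. \tag{2}$$

So $\mathcal H$ preserves each $V_y$ and acts on it by triangular matrices, with diagonal entries $\theta_{\tau(x)}(T)$. Diagonal entries of triangular matrices multiply. Hence
$$\Theta=(\theta_\lambda)_{\lambda\in\Lambda}:\mathcal H\longrightarrow\mathbb Q^\Lambda$$
is a homomorphism of unital algebras.

**Step 3: the decomposition.** Suppose that $\Theta(T)=0$. The transpose $T^{\mathsf t}$ lies in $\mathcal H$, because $G$ acts by permutation matrices, and $\Theta(T^{\mathsf t}T)=0$. By (2), $T^{\mathsf t}T$ is nilpotent on each $V_f$. These spaces contain the delta functions, so it is nilpotent on $V$. Its trace, which is the sum of the squares of the entries of $T$, is therefore zero. Thus $T=0$. By (1), $\Theta$ is an isomorphism.

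Define $e_\lambda\in\mathcal H$ by $\theta_\mu(e_\lambda)=\delta_{\lambda\mu}$, and put $\mathcal U_\lambda=e_\lambda V$. The $e_\lambda$ are orthogonal idempotents with sum $1$, so $V=\bigoplus_\lambda\mathcal U_\lambda$. The space
$$\operatorname{Hom}_G(\mathcal U_\lambda,\mathcal U_\mu)\cong e_\mu\mathcal He_\lambda$$
has dimension $\delta_{\lambda\mu}$. By Maschke's theorem, the $\mathcal U_\lambda$ are absolutely irreducible and pairwise non-isomorphic.

**Step 4: the multiplicity is a trace.** Let $y\in X_\nu$. By Frobenius reciprocity, the multiplicity of $\mathcal U_\lambda$ in $\mathbb Q^{X_\nu}$ is
$$\dim\mathcal U_\lambda^{G_y}=\dim e_\lambda V^{G_y}=\operatorname{tr}\bigl(e_\lambda\mid V^{G_y}\bigr).$$
We compute this trace in the basis $(u_O)$. Take $T=e_\lambda$ in (2) and sum over $x\in O$. No $z<x$ belongs to $O$. So the coefficient of $u_O$ in $e_\lambda u_O$ is $1$ if $O$ has type $\lambda$, and $0$ otherwise. The trace is therefore the number of orbits $O$ of type $\lambda$. ∎

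*Proof of Theorem A.* By (H1), the sets $X_\lambda$ are the $G$-orbits on $L$, and by Lemma 1, Theorem B applies. Again by (H1), the restriction map $G_y\to\operatorname{Aut}(y)$ is onto. So the number of orbits in Theorem B is $m(\lambda,\nu)$. Finally, $m(\lambda,\lambda)=1$ because distinct elements of the same type are incomparable, and $m(\lambda,\nu)=0$ unless $\lambda\le\nu$. ∎

## 4. Complements

Nothing in this section is needed for Theorem A. We keep the notation of Section 3.

### 4.1 The cellular structure

Assume (H1)–(H3) and fix $y\in X_\nu$. Evaluation at the delta function of $y$ identifies the $\mathcal H$-module $\mathcal N=\operatorname{Hom}_G(\mathcal F_\nu,\mathcal F_\phi)$ with $V^{G_y}$. It carries the cellular basis $(\mathbf C_i)$ of [1] to $(u_O)$.

For a downward closed set $I\subseteq\Lambda$, let $\mathcal N^I$ be the span of the $u_O$ with type in $I$. When $\nu=\phi$ we have $\mathcal N=\mathcal H$, and we write $\mathcal H^I$.

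**Corollary 2.** *We have $\mathcal N^I=\bigoplus_{\mu\in I}e_\mu\mathcal N$, with $\dim e_\mu\mathcal N=m(\mu,\nu)$. In particular, $\mathcal H^I=\bigoplus_{\mu\in I}\mathbb Qe_\mu$.*

*Proof.* The dimensions were found in Step 4. By (2), $\mathcal N^I$ is $\mathcal H$-stable. If $\mu\notin I$, the computation in Step 4 shows that the idempotent $e_\mu$ has trace zero on $\mathcal N^I$, so it annihilates $\mathcal N^I$. Thus $\mathcal N^I\subseteq\bigoplus_{\mu\in I}e_\mu\mathcal N$. Both sides have dimension $\sum_{\mu\in I}m(\mu,\nu)$. ∎

It follows that $\mathcal H^I\mathcal N^J=\mathcal N^{I\cap J}=\mathcal N^I\cap\mathcal N^J$ for downward closed $I$ and $J$. Taking the sets $\{\mu:\mu\le\lambda\}$ and $\{\mu:\mu<\lambda\}$ gives Theorems 2, 4 and 5 of [1]. The cell module $\mathcal K_\lambda=\mathcal H^{\le\lambda}/\mathcal H^{<\lambda}$ affords the character $\theta_\lambda$, so our labelling of the $\mathcal U_\lambda$ agrees with that of [1].

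### 4.2 An equivariant multiplicity formula

Assume (H1)–(H3). For $y\in L$, let $K_y$ be the kernel of $G_y\to\operatorname{Aut}(y)$.

**Corollary 3.** *As a representation of $\operatorname{Aut}(y)$, the space $\mathcal U_\lambda^{K_y}$ is isomorphic to the permutation representation on the subobjects of $y$ of type $\lambda$.*

*Proof.* The element constructed in Lemma 1(b) lies in $K_y$, and $K_y$ fixes $u_x$ for every $x\le y$. Hence $V^{K_y}=V_y$ and $\mathcal U_\lambda^{K_y}=e_\lambda V_y$. For $g\in G_y$, formula (2) gives
$$\operatorname{tr}(ge_\lambda\mid V_y)=|\{x\le y:\ \tau(x)=\lambda,\ gx=x\}|.$$
The two representations factor through a finite group and have the same character, so they are isomorphic. ∎

Taking $\operatorname{Aut}(y)$-invariants recovers Theorem A(2).

### 4.3 Discrete valuation rings

Theorem 1 of [1] is the following special case of Theorem A. Let $\mathcal O$ be a discrete valuation ring with uniformizer $\pi$ and finite residue field, and put $\mathcal O_k=\mathcal O/(\pi^k)$. Take $F=\mathcal O_k^n$, and let $\phi$ be the type of $\mathcal O_k^r$, where $2r\le n$. For completeness we check (H1) and (H2).

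For (H1), let $E,E'$ be free $\mathcal O_k$-modules of the same finite rank, and let $h:x\to x'$ be an isomorphism between submodules. Write $x=\bigoplus_i\mathcal Ov_i$, where $v_i$ has annihilator $(\pi^{\lambda_i})$ with $1\le\lambda_i\le k$. Since $E$ is free, $v_i=\pi^{k-\lambda_i}a_i$ for some $a_i\in E$. The elements $\pi^{k-1}a_i=\pi^{\lambda_i-1}v_i$ are linearly independent over the residue field. So the $a_i$ are independent modulo $\pi$ and extend to a basis of $E$. Do the same with the $h(v_i)$ in $E'$. The isomorphism matching the two bases extends $h$.

For (H2), extend a basis $a_1,\dots,a_r$ of $f$ to a basis of $F$, and let $b_1,\dots,b_r$ be $r$ of the added vectors. Given $k\ge\lambda_1\ge\dots\ge\lambda_r\ge0$, the vectors $a_i+\pi^{\lambda_i}b_i$ span some $f'\in X$. The intersection $f\cap f'=\bigoplus_i\mathcal O\pi^{k-\lambda_i}a_i$ has type $\lambda$.

### 4.4 Lagrangian Grassmannians

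In the symplectic example of [1, §5.2], the join of two isotropic subspaces need not be their pushout, since the form may pair them nontrivially. Theorem B covers this example directly. Let $L$ consist of the isotropic subspaces of a finite vector space with a nondegenerate alternating form. Let $X$ consist of the Lagrangians, and let $G$ be the symplectic group.

For (a), choose a symplectic basis $a_1,\dots,a_n,b_1,\dots,b_n$ with $x=\langle a_1,\dots,a_s\rangle\le y\le\langle a_1,\dots,a_n\rangle$. Then take $f=\langle a_1,\dots,a_s,b_{s+1},\dots,b_n\rangle$.

For (b), let $x=f\cap y=f'\cap y$. Since $f$ and $f'$ are their own orthogonal complements, the form maps each of them onto $(y/x)^*$, with kernel containing $x$. So there is a linear isomorphism $f\to f'$ that commutes with these maps and is the identity on $x$. It glues with the identity of $y$ to an isometry $f+y\to f'+y$. By Witt's theorem, every isometry between subspaces extends to an element of $G$, which proves (b).
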